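\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ua}{\underline{a}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{\bf Global stability and the optimal rate of relaxation\\ in a model of price formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lasry--Lions free boundary model for a price on a bounded interval, with the ``rescue plan'' of Chayes, Gonz\'alez, Gualdani and Kim. For all integrable data with the buyers to the left of the sellers, there is a unique global solution, and it converges exponentially to equilibrium. The rate is explicit and optimal, and the constants depend on the data only through the two masses.
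\end{abstract}

\section{Introduction}

The subject of this paper is the free boundary problem
\[
\left\{
\begin{array}{l}
f_t-f_{xx}=\lambda(t)\left[\delta_{p(t)-\ua}-\delta_{p(t)+\ua}\right]\quad\hbox{in }(-1,1)\times(0,\infty),\\[4pt]
f(p(t),t)=0,\qquad \lambda(t)=-f_x(p(t),t),\\[4pt]
f_x(\pm1,t)=0,\qquad f(x,0)=f_I(x),
\end{array}\right.\tag{P}
\]
where $\ua$ is evaluated at $p(t)$ and
\[
\ua(p)=\min\{a,\kappa(1-|p|)\},\qquad 0<a<1,\quad 0<\kappa\le1 .
\]
The positive and negative parts $f^+$ and $f^-$ are the densities of buyers and sellers, $p$ is the price, $\lambda$ is the rate of transactions and $\ua$ is their cost.

Lasry and Lions \cite{LL} introduced the model with a constant cost $a$. On a bounded interval this makes sense only while $|p|\le1-a$. Chayes, Gonz\'alez, Gualdani and Kim \cite{CGGK} therefore let the cost shrink near the endpoints, and called this a rescue plan. They take $\kappa=\frac12$; the introduction of their arXiv version has $\kappa=1$. For $C^2$ data with a nondegenerate zero they prove global existence and uniqueness, with bounds on $1/\lambda$ and $1/(1-|p|)$ that depend on the time horizon. They raise global stability as a further question.

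Much more is known when the cost is constant. Gonz\'alez and Gualdani treated symmetric data \cite{GG1} and proved local exponential stability of the equilibria \cite{GG2}; the problem on the line was studied in \cite{MMPW}. Caffarelli, Markowich and Pietschmann \cite{CMP} found that a sum of translates of $f^\pm$ by multiples of $a$ solves the heat equation, which settles the problem on the line. The closest result to ours is due to Caffarelli, Markowich and Wolfram \cite{CMW}, who applied this transformation on an interval. They showed that a global mass-preserving solution exists exactly when the zero of the transformed function stays in $(-1+a,1-a)$, and that it then converges. They also showed that there is no such solution when the ratio of the masses is outside $[a/(4-3a),(4-3a)/a]$. The transformation fails once the cost depends on the price. We know of no stability result, even a local one, that applies while the rescue plan is in force.

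We assume only the following about $f_I\in L^1(-1,1)$:
\begin{enumerate}
\item[(i)] for some $y$, $f_I\ge0$ a.e.\ on $(-1,y)$ and $f_I\le0$ a.e.\ on $(y,1)$;
\item[(ii)] the masses $M_b=\int f_I^+$ and $M_s=\int f_I^-$ are positive.
\end{enumerate}
The points $y$ in (i) form an interval $[L_I,R_I]\subset(-1,1)$, possibly a single point. We take its midpoint $p_I$ as the initial price. Put
\[
\beta(p)=p-\ua(p),\qquad \sigma(p)=p+\ua(p),\qquad J(p)=[\beta(p),\sigma(p)]\subset[-1,1],
\]
and let $\Gamma$ be the Neumann heat kernel of $[-1,1]$. A \emph{solution} on $[0,T)$ consists of a continuous $p:[0,T)\to(-1,1)$ with $p(0)=p_I$, a nonnegative $\lambda\in L^1_{\rm loc}([0,T))$, and the function
\begin{equation}\label{Duhamel}
f(x,t)=\int_{-1}^1\Gamma(x,y,t)f_I(y)\,dy+\int_0^t\big[\Gamma(x,\beta(p(s)),t-s)-\Gamma(x,\sigma(p(s)),t-s)\big]\lambda(s)\,ds,
\end{equation}
subject to $(p(t)-x)f(x,t)\ge0$ and to $\lambda(t)=-f_x(p(t),t)$ for a.e.\ $t$. The last condition makes sense because $f$ is caloric near $(p(t),t)$ for $t>0$. We always use the resulting continuous version of $\lambda$.

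The equilibrium with masses $M_b,M_s$ is explicit. Let $p_*$ be the unique zero in $(-1,1)$ of the increasing function
\begin{equation}\label{omega}
\omega(p)=(M_b+M_s)\,p-(M_b-M_s)\big(1-\tfrac12\ua(p)\big).
\end{equation}
With $F_p(x)=\max\{-\ua(p),\min\{p-x,\ua(p)\}\}$, put
\[
a_*=\ua(p_*),\qquad \lambda_*=\frac{M_b+M_s}{a_*(2-a_*)},\qquad f_*=\lambda_*F_{p_*}.
\]
Let $\kappa_*=0$ if $a<\kappa(1-|p_*|)$, and $\kappa_*=\kappa$ otherwise. Finally let $\gamma=k^2$, where $k$ is the least positive root of
\begin{equation}\label{rate}
\sin\big((2-a_*)k\big)=\frac{\kappa_*}{2}\,\sin\big(2|p_*|k\big).
\end{equation}

\begin{theorem}\label{thm:main}{\rm [Global stability with the optimal rate]}
Under (i) and (ii), problem (P) has a unique solution on $[0,\infty)$.

\medskip
\noindent (A) The functions $p$ and $\lambda$ are smooth on $(0,\infty)$. For each $t_0>0$ there is $r>0$ such that, for all $t\ge t_0$,
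\begin{itemize}
\item[(a)] $f$ is $C^\infty$ where $|x-p(t)|\le r$;
\item[(b)] $r<\lambda(t)<1/r$;
\item[(c)] $|p(t)|<1-r$.
\end{itemize}
If $f_I\in C^1([-1,1])$ and $f_I'(p_I)<0$, then one $r$ serves for all $t>0$, $f$ is bounded, and $f(\cdot,t)\to f_I$ uniformly as $t\to0$.

\medskip
\noindent (B) There are $C$ and $T_0$, depending only on $a,\kappa,M_b,M_s$, such that
\[
|p(t)-p_*|+|\lambda(t)-\lambda_*|+\|f(\cdot,t)-f_*\|_{L^\infty}\le Ce^{-\gamma t}\qquad\hbox{for }t\ge T_0 .
\]

\noindent (C) For every choice of $a,\kappa,M_b,M_s$ there are a solution with these masses and $c>0$ such that $\|f(\cdot,t)-f_*\|_{L^1}\ge ce^{-\gamma t}$ for all $t\ge0$.
\end{theorem}

Part (A) contains the theorem of \cite{CGGK}, now with $r$ independent of the horizon. We will see that
\[
\pi^2/4<\gamma\le\pi^2/(2-a_*)^2 .
\]
Thus the market always relaxes faster than the Neumann heat equation. No better universal rate exists, since $a_*\to0$ as $M_s/M_b\to0$. If $\kappa_*=0$, the rescue plan is never used after a time that depends only on the parameters and the masses, and $\gamma=\pi^2/(2-a)^2$ is the slowest mode found in \cite{CMW}. If $\kappa_*p_*\ne0$, the plan lowers the rate strictly below $\pi^2/(2-a_*)^2$.

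The proof works with the cumulative distributions of the two populations and uses no result from \cite{CGGK}. Its main tool is reflection about a trial price, as in the method of moving planes \cite{Serrin}. Sections~\ref{sec:short}--\ref{sec:global} follow the outline of \cite{CGGK} and give existence and uniqueness. In Section~\ref{sec:conv} we compare the two distributions after a shift. For constant cost this comparison function is a local integral of the function of \cite{CMP}. For variable cost it is no longer caloric, but the error has a sign when the trial price lies between $0$ and the actual price. This bounds the price from one side, and a conservation law supplies the other. Section~\ref{sec:rate} obtains the rate from a renewal inequality.

\section{Short times}\label{sec:short}

We first record some standard facts about the heat equation. Convolution in time over $[0,t]$ is denoted by $*$.

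The Dirichlet heat kernel of an interval of length $\ell$ has integral at most $Ce^{-\pi^2\tau/\ell^2}$ at time $\tau$. The kernel and its derivatives obey the same bound at a fixed distance from the pole. If $Y$ is bounded and caloric on $(0,\ell)\times(0,T)$ and $Y(0,t)=0$, then
\begin{equation}\label{Kell}
Y_x(0,t)=\big(K_\ell*Y(\ell,\cdot)\big)(t)+O\big(e^{-\pi^2t/\ell^2}\big),\qquad t\ge1 .
\end{equation}
If $Y(\cdot,0)=0$, this holds for all $t>0$ with no error term. Here $0<K_\ell(\tau)\le Ce^{-\pi^2\tau/\ell^2}$ and $\int_0^\infty e^{-z^2\tau}K_\ell(\tau)\,d\tau=z/\sinh \ell z$; in particular $\int K_\ell=1/\ell$.

We also use Sturm's observation (see \cite{Angenent}):
\begin{itemize}
\item[(S)] If $f$ is caloric in a rectangle and $f(\cdot,t)$ changes sign at most once for every $t$, then at each time $f(\cdot,t)$ either vanishes identically or has only simple zeros.
\end{itemize}
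Indeed, $f(\cdot,t)$ is analytic. At a zero $x_0$ of order $m$, the function $\tau^{-m/2}f(x_0+\xi\sqrt\tau,t-\tau)$ tends to a nonzero multiple of the Hermite polynomial $H_m(\xi/2)$, which changes sign $m$ times.

Let $(p,\lambda)$ be any pair with $\lambda\ge0$ integrable, not necessarily a solution, and define $f$ by \eqref{Duhamel}. Then $t\mapsto f(\cdot,t)$ is continuous in $L^1$. Put
\[
v(x,t)=M_b-\int_{-1}^xf(y,t)\,dy,\qquad v_I=v(\cdot,0),\qquad N(t)=\int_0^t\lambda .
\]
The function $v$ is continuous and solves
\begin{equation}\label{veq}
v_t-v_{xx}=-\lambda\one_{J(p)},\qquad v(-1,t)=M_b,\quad v(1,t)=M_s .
\end{equation}
For $[P-\ell,P+\ell]\subset[-1,1]$ and $0\le x\le\ell$, define
\[
Y_P(x,t)=v(P-x,t)-v(P+x,t).
\]
Then $Y_P(0,t)=0$, $\partial_xY_P(0,t)=2f(P,t)$, and
\begin{equation}\label{Yeq}
(\partial_t-\partial_{xx})Y_P=\lambda\big[\one_{J(p)}(P+x)-\one_{J(p)}(P-x)\big].
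\end{equation}
Since $J(p)$ is centred at $p$, \emph{the right side is nonnegative when $p\ge P$ and nonpositive when $p\le P$.}

Problem (P) is invariant under $f(x,t)\mapsto-f(-x,t)$, which exchanges $M_b$ and $M_s$. We use the mirror images of one-sided statements without further proof.

\begin{lemma}\label{lem:basic}
Every solution satisfies $v(p(t),t)=0$, that is, $\int f^+=M_b$ and $\int f^-=M_s$. For $t>0$, the point $p(t)$ is the only zero of $f(\cdot,t)$ in $(-1,1)$, $\lambda(t)>0$, and $p$, $\lambda$ are smooth.
\end{lemma}

\begin{proof}
By the sign condition, $v(p(t),t)=\min v(\cdot,t)$. The function $w=v+N$ is caloric near $(p(t),t)$. Hence $\min w(\cdot,t)$ is locally Lipschitz for $t>0$, with a.e.\ derivative $w_t=w_{xx}=\lambda$, evaluated at $p(t)$. So $\min v(\cdot,t)$ is constant, and it equals $\min v_I=0$.

Suppose that $p>y$ on $[t_1,t_2)$. On $(-1,y)$, $f$ is then a nonnegative supersolution with the Neumann condition at $-1$. Therefore
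\begin{equation}\label{pos}
f(\cdot,t_1)\not\equiv0\hbox{ on }(-1,y)\quad\Longrightarrow\quad f(\cdot,t_2)>0\hbox{ on }(-1,y).
\end{equation}
Take $y$ just below $p(t_2)$ and $t_1$ just below $t_2$. Since $M_b>0$, we find that $f(\cdot,t_2)>0$ to the left of $p(t_2)$; likewise it is negative to the right. The zero is simple by (S), and the implicit function theorem gives the smoothness.
\end{proof}

\begin{theorem}\label{thm:local}
For some $T>0$ there is a solution on $[0,T)$. Any two solutions agree as long as both exist.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $8\eta\le\ua(p_I)$ and $[L_I-2\eta,R_I+2\eta]\subset(-1,1)$. Put $I_j=[p_I-j\eta,p_I+j\eta]$, so that $J(y)\supset I_4$ for $y\in I_2$. Let
\[
\mu=\tfrac14\min\{v_I(L_I-2\eta),\,v_I(R_I+2\eta)\}>0 .
\]
Let $\mathcal C$ be the set of pairs $(p,\lambda)$, continuous on $(0,T]$, with $p\in I_1$, $\lambda\ge0$ and $N(T)\le\mu$. Below, $T$ is small in terms of $f_I$ and $\eta$ only. For a pair in $\mathcal C$, equation \eqref{veq} gives
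\begin{equation}\label{vD}
v(x,t)=v^0(x,t)-\int_0^t\lambda(s)\int_{J(p(s))}\Gamma^D(x,y,t-s)\,dy\,ds .
\end{equation}
Here $\Gamma^D$ is the Dirichlet kernel of $(-1,1)$, and $v^0$ is the caloric function with the initial and boundary values of $v$. In particular $v^0-\mu\le v\le v^0$.

\medskip
\emph{Step 1: $f$ has a single zero in $I_1$.} Take $P=p_I-\eta$ and $\ell=R_I-P$, so that $P-\ell=L_I-2\eta$. Since $v_I$ is nonincreasing on $[-1,R_I]$, we have $Y_P(\cdot,0)\ge0$. Since $v_I(R_I)=0$, we have $Y_P(\ell,t)\ge\mu$ for $t\le T$. By \eqref{Yeq}, \eqref{Kell} and the mirror argument,
\begin{equation}\label{ends}
f(p_I-\eta,t)\ge c(t),\qquad f(p_I+\eta,t)\le-c(t),
\end{equation}
where $c(t)>0$ does not depend on the pair.

The function $w=v+N$ is caloric inside $I_4$. For $\e>0$ and $x\le y\le z$ in $I_1$, consider
\[
\Phi=w(y,t)-\max\{w(x,t),w(z,t)\}-\e t .
\]
It is nonpositive at $t=0$. Suppose it has a positive maximum. There $t>0$, $x<y<z$, and $y$ is a local maximum of $w(\cdot,t)$. We may take $x$ and $z$ to minimize $w(\cdot,t)$ on the two sides of $y$. By \eqref{ends} they are interior points of $I_1$. Thus $w_t\le0$ at $y$ and $w_t\ge0$ at $x$ and $z$. So $\Phi$ is larger at slightly earlier times, a contradiction.

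Letting $\e\to0$, we see that $w(\cdot,t)$ first decreases and then increases on $I_1$. By (S), $f(\cdot,t)$ has exactly one zero $\tilde p(t)$ in $I_1$, and $\tilde\lambda(t):=-f_x(\tilde p(t),t)>0$.

\medskip
\emph{Step 2: $(\tilde p,\tilde\lambda)\in\mathcal C$.} We have $\frac{d}{dt}w(\tilde p(t),t)=\tilde\lambda(t)$, and $w(\tilde p(t),t)=\min_{I_1}w(\cdot,t)\to0$ as $t\to0$. For small $T$, the inner integral in \eqref{vD} is at least $\frac12$ at $x=p_I$. Hence
\[
\int_0^T\tilde\lambda\le w(p_I,T)\le v^0(p_I,T)+\tfrac12N(T)\le\mu .
\]

\emph{Step 3: a Lipschitz estimate.} Let $f_1,f_2$ come from two pairs in $\mathcal C$, and let $\tilde f_1,\tilde f_2$ come from their images $(\tilde p_i,\tilde\lambda_i)$. Put $D(t)=\sup_{I_2}|f_1-f_2|(\cdot,t)$, and define $\tilde D$ likewise. The sources are away from $I_2$, so $D$ is bounded and $D(0+)=0$. On $I_2$ the functions $\phi_i=f_i\one_{\{x<\tilde p_i(t)\}}$ satisfy
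\[
(\partial_t-\partial_{xx})\phi_i=-\tilde\lambda_i\delta_{\tilde p_i},\qquad|\phi_1-\phi_2|\le|f_1-f_2| .
\]
The inequality holds because $\phi_i=f_i^+$ on $I_1$. Fix $x\in I_2$ and $t$. Let $\chi$ be a smooth cutoff, supported inside $I_2$ and equal to $1$ on $I_1$, and put
\[
\psi(y,s)=\chi(y)\big[\Gamma(x,\beta(y),t-s)-\Gamma(x,\sigma(y),t-s)\big].
\]
Then $\psi$ vanishes at $s=t$ and $\psi_s$ is bounded. Since $\ua$ is piecewise linear, $\psi_{yy}(\cdot,s)$ is a measure of bounded mass. Therefore
\[
(\tilde f_1-\tilde f_2)(x,t)=\int_0^t\big[\tilde\lambda_1\psi(\tilde p_1,s)-\tilde\lambda_2\psi(\tilde p_2,s)\big]ds=\int_0^t\!\!\int(\phi_1-\phi_2)(\psi_s+\psi_{yy}),
\]
and so
\begin{equation}\label{Picard}
\tilde D(t)\le C\int_0^tD(s)\,ds .
\end{equation}

\emph{Step 4: conclusion.} Iterate the map from $(p_I,0)$, obtaining $(p_n,\lambda_n)$ and $f_n$. Steps 1 and 2 apply to every smaller $\eta$ on a shorter time interval. Hence $p_n(t)\to p_I$ and $\int_0^t\lambda_n\to0$ as $t\to0$, uniformly in $n$.

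By \eqref{Picard}, $f_n$ converges uniformly on $I_2\times(0,T]$. The limit is caloric, satisfies \eqref{ends} and changes sign once on $I_1$. By (S) it has a single, simple zero there. Thus $(p_n,\lambda_n)$ converges locally uniformly on $(0,T]$, and $\lambda_n$ converges in $L^1$. The limit is a fixed point with $p(0+)=p_I$. On $(-1,p_I-\eta)$ its $f$ has nonnegative initial values, source and boundary value, so $f\ge0$ there. Likewise $f\le0$ on $(p_I+\eta,1)$. We have found a solution.

Conversely, by Lemma~\ref{lem:basic} every solution is a fixed point in $\mathcal C$ for small $T$. So \eqref{Picard} and Gronwall's lemma show that two solutions agree for a short time. By Lemma~\ref{lem:basic} this argument can be restarted at any time up to which they agree.
\end{proof}

\section{Bounds on the flux and on the distance to the Neumann boundary}\label{sec:flux}

For a solution, put
\[
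U=v\one_{\{x<p(t)\}},\qquad V=v\one_{\{x>p(t)\}} .
\]
Thus $U(x,t)$ is the mass of buyers to the right of $x$, and $V(x,t)$ is the mass of sellers to the left of $x$. Since $v=v_x=0$ on the free boundary,
\begin{equation}\label{UV}
U_t-U_{xx}=-\lambda\one_{[\beta(p),p]},\qquad V_t-V_{xx}=-\lambda\one_{[p,\sigma(p)]}.
\end{equation}
The boundary values at $-1$ and $1$ are $M_b,0$ for $U$ and $0,M_s$ for $V$.

From now on, $c$ and $C$ denote positive constants depending only on $a,\kappa,M_b,M_s$, unless stated otherwise. Both $U$ and $V$ are subsolutions, so for $t\ge1$
\begin{equation}\label{UVbound}
U\le\tfrac12M_b(1-x)(1+Ce^{-t}),\qquad V\le\tfrac12M_s(1+x)(1+Ce^{-t}).
\end{equation}
Define
\[
m_b(p)=1+p-\tfrac12\ua(p),\qquad m_s(p)=1-p-\tfrac12\ua(p).
\]
Then $\omega=M_sm_b-M_bm_s$, and the masses of $f_*$ are $\lambda_*a_*m_b(p_*)=M_b$ and $\lambda_*a_*m_s(p_*)=M_s$. The moments $A=\int(1+x)U\,dx\in[0,2M_b]$ and $B=\int(1-x)V\,dx\in[0,2M_s]$ satisfy
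\begin{equation}\label{moments}
\dot A=M_b-\lambda\,\ua(p)\,m_b(p),\qquad\dot B=M_s-\lambda\,\ua(p)\,m_s(p).
\end{equation}
Adding these and using $m_b+m_s>1$, we obtain
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\lambda\,\ua(p)\,dt\le(M_b+M_s)(2+t_2-t_1).
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $[P-\ell,P+\ell]\subset[-1,1]$, and suppose that
\[
U(P-\ell,t)\ge V(P+\ell,t)\qquad\hbox{for }t_1\le t<t_2 .
\]
Suppose also that $p(t_1)>P$, and that $Y_P(\cdot,t_1)$ is nonnegative and not identically zero on $[0,\ell]$. Then $p>P$ on $[t_1,t_2)$. The hypotheses at $t_1$ hold whenever $t_1>0$ and $p(t_1)\ge P+\ell$.
\end{lemma}

\begin{proof}
Suppose that $t'$ is the first time at which $p=P$. On $[t_1,t']$, $Y_P$ is a supersolution and $v(P-\ell,t)=U(P-\ell,t)$. This value dominates both $U(P+\ell,t)$ and $V(P+\ell,t)$, so $Y_P(\ell,t)\ge0$. Hence $Y_P$ lies above the caloric function with initial values $Y_P(\cdot,t_1)$ and zero boundary values. It follows that $2f(P,t')=\partial_xY_P(0,t')>0$, a contradiction. The last assertion holds because $v(\cdot,t_1)$ is strictly decreasing to the left of $p(t_1)$.
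\end{proof}

\begin{proposition}\label{prop:confine}
Every solution satisfies $\sup|p|<1$ on its interval of existence. Moreover, there is $\e_0>0$, depending only on $a,\kappa,M_b,M_s$, such that a global solution satisfies
\begin{equation}\label{confine}
|p(t)|\le1-\e_0,\qquad\int_t^{t+1}\lambda\le C\qquad\hbox{for }t\ge4 .
\end{equation}
\end{proposition}

\begin{proof}
By symmetry it is enough to bound $p$ from above. Apply the mirror image of Lemma~\ref{lem:barrier} with $P=1-\e$ and $\ell=\e$. It says that if $t_1>0$ and
\[
p(t_1)\le1-2\e,\qquad U(1-2\e,t)\le M_s\quad\hbox{for }t\ge t_1,
\]
then $p<1-\e$ for $t\ge t_1$. Now $U$ lies below the caloric function with the same data, which is continuous and vanishes at $x=1$. Together with \eqref{UVbound}, this gives the two conditions for small $t_1$ and some $\e$ depending on $f_I$.

For $t\ge1$, \eqref{UVbound} gives the condition on $U$ with $\e$ depending only on the parameters and masses. If $p>1-2\e$ throughout $[1,4]$, then $m_s\le2\e$ there, and \eqref{moments} and \eqref{flux} yield
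\[
M_s\le\int_1^4\lambda\,\ua\,m_s\,dt\le10\e(M_b+M_s).
\]
This is false for small $\e$, so we can take $t_1\in[1,4]$. The bound on $\lambda$ now follows from \eqref{flux}.
\end{proof}

\section{Existence for all times}\label{sec:global}

\begin{proposition}\label{prop:global}
The solution of Theorem~\ref{thm:local} extends to $[0,\infty)$.
\end{proposition}

\begin{proof}
Suppose that the maximal time $t^\star$ is finite. By Proposition~\ref{prop:confine} and \eqref{flux}, $\lambda\in L^1(0,t^\star)$. Hence $f$ extends continuously to $t^\star$ in $L^1$, and $v$ extends continuously. Let
\[
L=\liminf_{t\to t^\star}p(t),\qquad R=\limsup_{t\to t^\star}p(t),
\]
both in $(-1,1)$. Every point of $[L,R]$ is a limit point of $p$, so $v(\cdot,t^\star)=0$ on $[L,R]$. In particular $\int_{-1}^Lf(\cdot,t^\star)=M_b$. By \eqref{pos} and its mirror image, $f(\cdot,t^\star)$ is positive on $(-1,L)$ and negative on $(R,1)$.

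We exclude the case $L<R$, called a puddle in \cite{CGGK}. Choose $\eta>0$ with $4\eta<R-L$ and $L-\eta>-1$, and put $P=L+\eta$, $\ell=2\eta$. As $t\to t^\star$,
\[
U(P-\ell,t)\to v(L-\eta,t^\star)>0,\qquad V(P+\ell,t)\to0 .
\]
There are times arbitrarily near $t^\star$ at which $p\ge P+\ell$. Lemma~\ref{lem:barrier} then gives $L\ge P$, which is absurd.

Thus $L=R$, and $f(\cdot,t^\star)$ satisfies (i) and (ii) with initial price $\lim_{t\to t^\star}p(t)$. Theorem~\ref{thm:local} continues the solution past $t^\star$, a contradiction.
\end{proof}

\section{Convergence of the price}\label{sec:conv}

For the rest of the paper we assume, by symmetry, that $M_b\ge M_s$. Then
\[
0\le p_*\le\frac{M_b-M_s}{M_b+M_s},\qquad p_*\le1-a_*,\qquad\omega'\ge\tfrac12(M_b+M_s).
\]
We write $q=p-p_*$, and we decrease $\e_0$ so that $p_*<1-\e_0$.

For $a_*/2\le h\le a/2$, consider the shifted difference
\[
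W(y,t)=U(y-h,t)-V(y+h,t),\qquad y\in\Omega_h=(-1+h,1-h).
\]
By \eqref{UV},
\[
W_t-W_{yy}=\lambda\big(\one_{[p-h,\,p-h+\ua(p)]}-\one_{[p+h-\ua(p),\,p+h]}\big).
\]
The source vanishes when $\ua(p)=2h$. In general, let $g$ be the Dirichlet heat kernel of $\Omega_h$, extended by zero, and let $d=2h-\ua(p)$. The integral of the bracket against $g(y,\cdot,\tau)$ is
\begin{equation}\label{Delta}
\Delta(y,p,\tau)=\int_0^{d}\big[g(y,p-h+\xi,\tau)-g(y,p+h-\xi,\tau)\big]\,d\xi .
\end{equation}
Suppose that $p\ge-(1-a)$ on $[t_1,t]$. Then $V(-1+2h,\cdot)=0$, so $W$ has boundary values $M_b$ and $-M_s+U(1-2h,\cdot)$. Therefore
\begin{equation}\label{Wrep}
\begin{split}
W(y,t)=\Lambda_h(y)&+\int_{t_1}^t\lambda(s)\Delta(y,p(s),t-s)\,ds\\
&+\int_{t_1}^t\Pi(y,t-s)\,U(1-2h,s)\,ds+O\big(e^{-\pi^2(t-t_1)/(2-2h)^2}\big).
\end{split}
\end{equation}
Here $\Pi\ge0$ is the Poisson kernel of the right endpoint, and $\Lambda_h$ is the affine function with boundary values $M_b$ and $-M_s$. If $2h=\ua(P)$, then
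\begin{equation}\label{Lambda}
\Lambda_h(P)=-\frac{\omega(P)}{2-2h}.
\end{equation}

\begin{lemma}\label{lem:sign}
If $0\le P\le p$ and $P\in\Omega_h$, then
\begin{equation}\label{greflect}
g(P,p-\xi,\tau)\ge g(P,p+\xi,\tau)\qquad\hbox{for all }\xi\ge0 .
\end{equation}
If also $2h=\ua(P)$, then $\Delta(P,p,\tau)\ge0$.
\end{lemma}

\begin{proof}
By continuity we may assume $p>P$. The right side of \eqref{greflect} vanishes unless $\xi<1-h-p$. In that range $p-\xi\in\Omega_h$, because $p\ge0$. The difference of the two sides is then caloric in $(\xi,\tau)$. It vanishes at $\xi=0$ and is nonnegative at $\xi=1-h-p$. Its initial value is nonnegative, because $P<p$. This proves \eqref{greflect}.

Since $\ua$ is nonincreasing on $[0,1)$, we have $0\le d<2h$. The integrand in \eqref{Delta} is odd about $\xi=h$, and it is nonnegative for $\xi\le h$. So the integral is nonnegative.
\end{proof}

\subsection{The bound from below}

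\begin{proposition}\label{prop:step}
There are $\theta\in(0,\frac12]$ and $C$ with the following property. Let $t_1\ge4$ and $-1+\e_0\le P_0<p_*$, and put $\rho=p_*-P_0$. If $p\ge P_0$ on $[t_1,\infty)$, then
\[
p(t)\ge P_0+\theta\rho\qquad\hbox{for }t\ge t_1+C(1+|\log\rho|).
\]
\end{proposition}

\begin{proof}
Put $\e=\theta\rho$ and $P=P_0+\e$, so that $p\ge P-\e$ and $p_*-P\ge\rho/2$. The constants below do not depend on $\theta$, provided it is small.

\medskip
\emph{Case 1: $P<0$.} Consider $Y_P$ with $\ell=1+P\ge\e_0$. Since $v=\max\{U,V\}$, \eqref{UVbound} gives
\[
\begin{split}
Y_P(\ell,t)&=M_b-v(1+2P,t)\\
&\ge\min\{M_b(1+P),\,M_b-M_s+M_s|P|\}-Ce^{-t}\ \ge\ c\rho-Ce^{-t}.
\end{split}
\]
The source in \eqref{Yeq} can be negative only when $P-\e\le p<P$. It then equals $-\lambda$ on an interval of length at most $2\e$, contained in $\{x\ge\ua(p)-\e\}\subset\{x\ge c\}$. Discard the positive part of the source, and use \eqref{Kell}, the kernel bounds and \eqref{confine}. For $t\ge t_1+1$ we get
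\[
2f(P,t)=\partial_xY_P(0,t)\ge c\rho-C\e-Ce^{-c(t-t_1)} .
\]
For small $\theta$ this is positive once $t\ge t_1+C(1+|\log\rho|)$, and then $p(t)>P$.

\medskip
\emph{Case 2: $P\ge0$.} Let $h=\ua(P)/2\ge a_*/2$, and take $\theta$ so small that $\e\le\min\{h/4,1-a\}$. When $p\ge P$, Lemma~\ref{lem:sign} gives $\Delta(P,p,\tau)\ge0$. When $P-\e\le p<P$, we have $|d|\le\e$, and the points appearing in \eqref{Delta} are at distance at least $h/2$ from $P$. Then $|\Delta(P,p,\tau)|\le C\e e^{-c\tau}$. By \eqref{Wrep}, \eqref{Lambda} and \eqref{confine},
\[
W(P,t)\ge c\rho-C\e-Ce^{-c(t-t_1)} .
\]
So for small $\theta$ there is $c_1>0$ such that
\begin{equation}\label{margin}
U(P-h,t)-V(P+h,t)\ge c_1\rho\qquad\hbox{for }t\ge t_2:=t_1+C(1+|\log\rho|).
\end{equation}
This is the lateral hypothesis of Lemma~\ref{lem:barrier} with $\ell=h$. It remains to find a starting time for that lemma.

Let $t_3=t_2+C'(1+|\log\rho|)$, with $C'$ large. If $p\ge P+h$ at some time in $[t_2,t_3]$, we start there. Otherwise $P-\e\le p<P+h$ on $[t_2,t_3]$, and $Y_P(h,t)$ is the left side of \eqref{margin}. Also $Y_P$ is a supersolution on $(0,h)$, because $J(p)\supset[P-h,P+h]$ when $P-\e\le p<P$. Comparison with a caloric function gives
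\[
Y_P(x,t_3)\ge\big(c_1\rho/h-Ce^{-c(t_3-t_2)}\big)x\qquad\hbox{for }0\le x\le h .
\]
The coefficient is positive for large $C'$. Then $f(P,t_3)>0$, and we start at $t_3$. In either case $p>P$ on $[t_3,\infty)$.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $q(t)\ge-Ce^{-c\sqrt t}$ for $t\ge4$, and
\begin{equation}\label{integrable}
\int_4^\infty\big[\lambda(t)|q(t)|+U(p_*,t)\big]\,dt\le C .
\end{equation}
\end{corollary}

\begin{proof}
Start from \eqref{confine} and apply Proposition~\ref{prop:step} $n$ times. This gives $q\ge-2(1-\theta)^n$ for $t\ge C(1+n)^2$, which is the first claim. With \eqref{confine} it implies $\int_4^\infty\lambda q^-\le C$.

By \eqref{moments}, the bounded function $M_sA-M_bB$ has derivative $-\lambda\,\ua(p)\,\omega(p)$. For $t\ge4$ we have $\ua(p)\omega(p)\ge cq^+-Cq^-$. Hence $\int_4^\infty\lambda q^+\le C$. Finally, \eqref{UV} gives
\[
\frac{d}{dt}\int(x-p_*)^+U\,dx\ge U(p_*,t)-\lambda q^+,
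\]
and the integral on the left is bounded.
\end{proof}

\subsection{The bound from above}

From now on we fix
\[
h=\frac{a_*}2,\qquad k_0=\frac{\pi}{2-a_*},\qquad e_0(t)=e^{-k_0^2t},\qquad I=\Big[p_*-\frac h4,\,p_*+\frac h4\Big].
\]
Then $\Lambda_h(y)=2h\lambda_*(p_*-y)$. Also $U(1-2h,t)\le U(p_*,t)$, since $p_*\le1-2h$. For $y\in I$,
\begin{equation}\label{kernels}
\Pi(y,\tau)\le Ce_0(\tau),\qquad|\Delta(y,p,\tau)|\le C|p-p_*|\,e_0(\tau).
\end{equation}
To see the second bound, note that $|d|\le|p-p_*|$. If $|p-p_*|\le h/4$, the points in \eqref{Delta} are at distance at least $h/4$ from $y$. Otherwise we use $|\Delta|\le2\int g\le Ce_0$.

\begin{proposition}\label{prop:window}
For all $\e,T>0$ there is $t_1\ge4$ such that $|q|\le\e$ on $[t_1,t_1+T]$. It is bounded in terms of $\e,T,a,\kappa,M_b,M_s$.
\end{proposition}

\begin{proof}
We may assume $\e\le\min\{h/4,1-a\}$. Let $T'$ be large and $\delta$ small. By Corollary~\ref{cor:lower} and the pigeonhole principle, there is an interval $[t',t'+2T'+T]$ on which $q\ge-\e$ and the integrand in \eqref{integrable} has integral at most $\delta$. Here $t'\ge4$ is bounded in terms of $\e,\delta,T,T'$, the parameters and the masses.

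Let $P=p_*+\e/2$. On this interval $p>P-h$, so $Y_P(h,t)\le W(P,t)$. By \eqref{Wrep} and \eqref{kernels}, for $t\ge t'+T'$ in the interval,
\[
Y_P(h,t)\le-h\lambda_*\e+C(\delta+e^{-cT'}).
\]
The source in \eqref{Yeq} is nonpositive when $p\le P$, and at most $\lambda\le2\lambda|q|/\e$ when $p>P$. So for $t\ge t'+2T'$ in the interval,
\[
Y_P(x,t)\le-\lambda_*\e x+C(\delta/\e+e^{-cT'}),\qquad0\le x\le h .
\]
Choose $\delta$ and $T'$ so that the right side is negative at $x=\e/2$. Then $v(p_*,t)<v(p_*+\e,t)$, which forces $p(t)<p_*+\e$. We take $t_1=t'+2T'$.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

\subsection{A renewal inequality}

For $y\in I$ put
\[
G_y(\tau)=g(y,p_*-h,\tau)-g(y,p_*+h,\tau),\qquad\K=\frac{\kappa_*}2\,K_h*G_{p_*}.
\]
We have $|G_y|\le Ce_0$, and $G_{p_*}\ge0$ by \eqref{greflect}. Since $\pi/h>k_0$, convolution with $K_h$ preserves the bound $Ce_0$. Thus $0\le\K\le Ce_0$.

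\begin{lemma}\label{lem:K}
If $\kappa_*p_*=0$, then $\K=0$ and $\gamma=k_0^2$. Otherwise $\gamma<k_0^2$ and $\int_0^\infty e^{\gamma\tau}\K(\tau)\,d\tau=1$. In both cases
\[
\pi^2/4<\gamma<\pi^2/(1+p_*)^2 .
\]
\end{lemma}

\begin{proof}
The distances from $p_*$ to the ends of $\Omega_h$ are $m_b=m_b(p_*)$ and $m_s=m_s(p_*)$. They satisfy $m_b+m_s=2-a_*$ and $m_b-m_s=2p_*$. The Green function of $z^2-\partial_y^2$ on $\Omega_h$ gives
\[
\begin{split}
\int_0^\infty e^{-z^2\tau}G_{p_*}(\tau)\,d\tau
&=\frac{\sinh z(m_b-h)\sinh zm_s-\sinh zm_b\sinh z(m_s-h)}{z\sinh z(m_b+m_s)}\\
&=\frac{\sinh hz\,\sinh2p_*z}{z\sinh(2-a_*)z}.
\end{split}
\]
Multiply by the transform of $K_h$ and continue analytically. We obtain
\begin{equation}\label{Khat}
\int_0^\infty e^{\zeta^2\tau}\K(\tau)\,d\tau=\frac{\kappa_*}2\,\frac{\sin2p_*\zeta}{\sin(2-a_*)\zeta},\qquad0<\zeta<k_0 .
\end{equation}
If $\kappa_*p_*=0$, then $\K=0$, and $k=k_0>\pi/2$ by \eqref{rate}.

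Otherwise \eqref{Khat} is strictly increasing in $\zeta$, and it tends to $\infty$ as $\zeta\to k_0$ because $2p_*<2-a_*$. Write $y=1-p_*$, so that $a_*=\kappa y$. By concavity of the sine, the value of \eqref{Khat} at $\zeta=\pi/2$ is
\[
\frac{\kappa\sin\pi y}{2\sin(\pi\kappa y/2)}\le\cos\frac{\pi y}2<1 .
\]
So \eqref{Khat} equals $1$ at exactly one point. That point lies in $(\pi/2,k_0)$ and is $k$.

Finally, $k\le k_0\le\pi/(1+p_*)$. The first inequality is strict if $\kappa_*p_*\ne0$. The second is strict if $\kappa_*p_*=0$, since then $a_*<1-p_*$.
\end{proof}

Let $I'=[p_*-h/8,p_*+h/8]$ and $X(t)=\|f(\cdot,t)-f_*\|_{C^3(I')}$. Let $\e_1\le\min\{h/8,1-a\}$ be so small that $|d|\le\kappa_*|q|$ whenever $|q|\le\e_1$. In the next lemma the origin of time may be moved to any instant $t\ge5$.

\begin{lemma}\label{lem:renewal}
Suppose that $|q|\le\e_1$ on $[-1,t_2]$. Then on $[0,t_2]$, with constants independent of $\e_1$ and $t_2$,
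\begin{gather}
f(y,\cdot)-f_*(y)=\tfrac12K_h*G_y*(\lambda d)+O(e_0*q^2+e_0)\qquad(y\in I),\label{expand}\\
|q|+|\lambda-\lambda_*|\le CX,\qquad X\le C(e_0*|q|+e_0),\label{X}\\
|q|\le\K*|q|+C\big(X|q|+e_0*(X|q|)+e_0\big).\label{renewal}
\end{gather}
\end{lemma}

\begin{proof}
For $y\in I$ we have $[y-h,y+h]\subset J(p)$. In particular $f$ is caloric for $|x-p_*|<h$. Its $L^1$ norm is fixed, so each of its derivatives is bounded on $I\times[0,t_2]$. Hence $\lambda\le C$ and $U(1-2h,t)\le U(p_*,t)\le Cq^2$. Also $g(y,\cdot,\tau)$ has Lipschitz constant $Ce_0(\tau)$ near $p_*\pm h$, so
\[
\Delta(y,p,\tau)=d\,G_y(\tau)+O\big(q^2e_0(\tau)\big).
\]
Thus \eqref{Wrep} becomes
\[
W(y,\cdot)=2hf_*(y)+G_y*(\lambda d)+O(e_0*q^2+e_0).
\]
The function $Y_y$ is caloric on $(0,h)$, and $Y_y(h,t)=W(y,t)$. Now \eqref{Kell} and $\int K_h=1/h$ give \eqref{expand} for $t\ge1$. For $t\le1$ all its terms are bounded.

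From \eqref{expand}, $\sup_I|f-f_*|\le C(e_0*|q|+e_0)$. The right side at any time in $[t-1,t]$ is at most $e^{k_0^2}$ times its value at $t$. Interior estimates for the caloric function $f-f_*$ therefore give the bound on $X$. Evaluating $f-f_*$ and its derivative at $p$ gives $\lambda_*|q|\le X$ and $|\lambda-\lambda_*|\le X$. This proves \eqref{X}.

By the mean value theorem, $f(p_*,t)=\lambda_*q+O(X|q|)$. Insert this in \eqref{expand} with $y=p_*$, and replace $\lambda$ by $\lambda_*+O(X)$. Since $K_h*G_{p_*}\ge0$ and $|d|\le\kappa_*|q|$, we obtain \eqref{renewal}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}(B).}

\medskip
\emph{Step 1: a first exponential bound.} Let $\gamma'=3\gamma/4$, so that $\int e^{\gamma'\tau}\K<1$. Under the hypothesis of Lemma~\ref{lem:renewal}, \eqref{X} gives $X\le C(\e_1+e_0)$. Then \eqref{renewal} gives
\[
|q|\le\K*|q|+C\e_1\big(|q|+e_0*|q|\big)+C(1+t)e_0 .
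\]
Multiply by $e^{\gamma't}$ and take the supremum over $[0,t_2]$. If $\e_1$ is fixed small enough, the terms in $q$ are absorbed on the left. So $|q|\le C_1e^{-\gamma't}$ on $[0,t_2]$, with $C_1$ independent of $t_2$.

Choose $T$ with $C_1e^{-\gamma'T}<\e_1$. By Proposition~\ref{prop:window}, we can move the origin of time by a bounded amount so that $|q|\le\e_1/2$ on $[-1,T]$. Then $|q|$ can never reach $\e_1$. Hence Lemma~\ref{lem:renewal} holds with $t_2=\infty$, and $|q|+X\le Ce^{-\gamma't}$.

\medskip
\emph{Step 2: the exact rate near the price.} We now have $X|q|\le Ce^{-3\gamma t/2}$. If $\K=0$, then $\gamma=k_0^2$, and \eqref{renewal} gives $|q|\le Ce^{-\gamma t}$.

Otherwise $\gamma<k_0^2$, and $Q=e^{\gamma t}|q|$ satisfies
\[
Q\le\tilde\K*Q+Ce^{-ct},
\]
where $\tilde\K=e^{\gamma\tau}\K$ is a probability density. The renewal measure $\sum_{n\ge0}\tilde\K^{*n}$ has uniformly bounded mass on unit intervals \cite[Chapter XI]{Feller}. Iterating the inequality shows that $Q\le C$. So in both cases $|q|\le Ce^{-\gamma t}$.

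Next we claim that the right side of \eqref{expand} is $O(e^{-\gamma t})$. This is clear for the error term, and for the main term when $\gamma<k_0^2$. If $\kappa_*=0$, the main term vanishes because $d=0$. If $p_*=0$, the first Dirichlet eigenfunction of $\Omega_h$ is even and drops out of $G_y$. Then $|G_y(\tau)|\le Ce^{-4k_0^2\tau}$, and the claim follows again.

Interior estimates now give $X\le Ce^{-\gamma t}$. On the free boundary, $\dot p=f_{xx}/\lambda$ and $\dot\lambda=-f_{xx}\dot p-f_{xxx}$. So after a further bounded time,
\begin{equation}\label{pl}
|q|+|\lambda-\lambda_*|+|\dot p|+|\dot\lambda|\le Ce^{-\gamma t}.
\end{equation}

\emph{Step 3: the whole interval.} Put
\[
\varphi=f-\lambda F_p,\qquad w=v-\lambda\int_x^pF_p(y)\,dy,
\]
so that $w_x=-\varphi$. The subtracted terms cancel the sources in (P) and \eqref{veq}, and $F_p$ is Lipschitz in $p$ in the supremum norm. By \eqref{pl}, $\varphi$ and $w$ therefore solve heat equations whose right sides are $O(e^{-\gamma t})$ in $L^\infty$, with the Neumann condition for $\varphi$.

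The values of $w$ at $-1$, $1$ and $p_*$ are $M_b-\lambda\ua m_b$, $M_s-\lambda\ua m_s$ and $O(q^2)$. All three are $O(e^{-\gamma t})$. By Lemma~\ref{lem:K}, $\gamma$ is smaller than the first Dirichlet eigenvalues of $(-1,p_*)$ and $(p_*,1)$. Solving on these two intervals gives $|w|\le Ce^{-\gamma t}$. Duhamel's formula for $\varphi$ on $[t-1,t]$ and one integration by parts then give
\[
\|\varphi(\cdot,t)\|_\infty\le C\|w(\cdot,t-1)\|_\infty+Ce^{-\gamma t}\le Ce^{-\gamma t}.
\]
Since $\|\lambda F_p-f_*\|_\infty\le Ce^{-\gamma t}$, this proves (B). \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}(A).}
Existence and uniqueness are Theorem~\ref{thm:local} and Proposition~\ref{prop:global}. Proposition~\ref{prop:confine} gives (c). It also gives (a), since $f$ is caloric where $|x-p(t)|<\ua(p(t))$. Lemma~\ref{lem:basic} and (B) give (b).

If $f_I\in C^1$ and $f_I'(p_I)<0$, then \eqref{Duhamel} shows that $f_x(\cdot,t)\to f_I'$ uniformly near $p_I$ as $t\to0$. So $\lambda(0+)=-f_I'(p_I)>0$, and $\lambda$ is bounded above and below on $(0,\infty)$. The last term in \eqref{Duhamel} is then $O(\sqrt t)$ uniformly in $x$, with a constant depending on $f_I$. Together with (B), this gives the remaining assertions. \qed

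\subsection{Optimality}

We have $k<\pi$. Also $0<km_s(p_*)\le km_b(p_*)<\pi$, because $k(2-a_*)\le\pi$. For $0\le p<1$ we have $0<km_s(p)<\pi$ and $0<km_b(p)<2\pi$, and we may define
\[
\varrho(p)=\frac{\sin km_b(p)}{\sin km_s(p)} .
\]

\begin{lemma}\label{lem:rho}
On $[0,1)$ we have $\varrho(p)\le\varrho(p_*)$.
\end{lemma}

\begin{proof}
Suppose first that $k=k_0$. Then $\varrho(p_*)=1$. Moreover $\kappa_*p_*=0$, so $\ua(p)\le a_*$ for all $p$. Hence $k(1-\frac12\ua(p))\in[\frac\pi2,\pi)$, and
\[
\sin km_b-\sin km_s=2\cos\big(k(1-\tfrac12\ua(p))\big)\sin kp\le0 .
\]

Suppose now that $k<k_0$. Then $p_*\ge p_1:=\max\{0,1-a/\kappa\}$. Where $km_b\ge\pi$ we have $\varrho\le0<\varrho(p_*)$. So we may restrict to the interval where $km_b<\pi$, which contains $[0,p_*]$. For $p<p_1$,
\[
\frac{(\log\varrho)'}{k}=\frac{\sin k(2-a)}{\sin km_b\sin km_s}>0,
\]
since $k(2-a)\le k(2-a_*)<\pi$. For $p\ge p_1$, with the right derivative at $p_1$,
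\[
\frac{(\log\varrho)'}{k}=\psi:=\big(1+\tfrac\kappa2\big)\cot km_b+\big(1-\tfrac\kappa2\big)\cot km_s .
\]
Equation \eqref{rate} says precisely that $\psi(p_*)=0$. At any zero of $\psi$, the two terms have equal squares, so
\[
\psi'=-k\big[(1+\tfrac\kappa2)^2\csc^2km_b-(1-\tfrac\kappa2)^2\csc^2km_s\big]=-2\kappa k<0 .
\]
Thus $p_*$ is the only zero of $\psi$. It follows that $\varrho$ increases up to $p_*$ and decreases afterwards.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}(C).}
Consider
\[
E(t)=\int f^+\cos k(1+x)\,dx-\varrho(p_*)\int f^-\cos k(1-x)\,dx .
\]
The functions $f^+$ and $f^-$ solve the Neumann heat equation with sources $\lambda(\delta_{\beta(p)}-\delta_p)$ and $\lambda(\delta_{\sigma(p)}-\delta_p)$. Therefore
\begin{equation}\label{E}
\dot E=-\gamma E+2\lambda\sin\big(\tfrac12k\ua(p)\big)\big[\sin km_b(p)-\varrho(p_*)\sin km_s(p)\big].
\end{equation}
In particular $E=0$ for the stationary solution $f_*$. Hence $|E(t)|\le C\|f(\cdot,t)-f_*\|_{L^1}$ for every solution.

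Take
\[
f_I=f_*^+-\frac{M_s}{\delta}\,\one_{[1-\delta,1]}
\]
with $\delta$ small. As $\delta\to0$, $\int f_I^-\cos k(1-x)\,dx$ tends to $M_s$, which exceeds $\int f_*^-\cos k(1-x)\,dx$. So $E(0)<0$.

Let $v_*$ be the function $v$ of the equilibrium; it is an increasing function of $|x-p_*|$. We have $v_I=v_*$ on $[-1,p_*]$. On $[p_*,1]$ we have $v_I\le v_*$, with strict inequality just to the right of $p_*$. Hence, for $0\le x\le1$,
\[
v_I(-x)=v_*(-x)\ge v_*(x)\ge v_I(x),
\]
and $Y_0(\cdot,0)$ is nonnegative and not identically zero. Also $p_I>0$, and $U(-1,t)=M_b\ge M_s=V(1,t)$. Lemma~\ref{lem:barrier}, with $P=0$ and $\ell=1$, shows that $p>0$ for all time.

By Lemma~\ref{lem:rho}, the last term in \eqref{E} is then nonpositive. So $E(t)\le E(0)e^{-\gamma t}<0$, and (C) follows. \qed

\end{document}
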